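\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb,times}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent{\it Proof:}}{\mbox{} $\Box$\par\medskip}
\newcommand{\MUL}{{\it MUL}}
\newcommand{\Top}{{\it top}}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\title{OBDD Size of Integer Multiplication\\ with Arbitrary Variable Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the size of Ordered Binary Decision Diagrams (OBDDs) for the
middle bit of the product of two $n$-bit integers. The best known variable
ordering gives $O(2^{6n/5})$ nodes, while the best lower bound covering all
orderings has been $\Omega(2^{n/2})$. We show that every ordering requires
$2^{6n/5}/n^{O(1)}$ nodes. This determines the exponent and confirms a
suggestion of Amano and Maruoka.

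To prove the bound, we cut the ordering and count the digits whose partial
products are split by the cut, as Bryant and Velev did with the faces of a
mesh in their lower bound for transitivity constraints. To show that the OBDD
must remember these digits, and also the leading part of the product formed so
far, we prove an equidistribution estimate for products in which only a
prescribed set of digits may vary.
\end{abstract}

\section{Introduction}

Consider two integers $x=\sum_{i<n}x_i2^i$ and $y=\sum_{j<n}y_j2^j$ given by
their binary digits. The {\em middle bit} of multiplication, $\MUL_n(x,y)$, is
the digit of weight $2^{n-1}$ in $xy$. An Ordered Binary Decision Diagram
(OBDD) \cite{bryant86} for this function tests the $2n$ input digits in some
fixed order. The problem is to find how many nodes are needed when this order
is chosen as well as possible.

The question arose in hardware verification, where multipliers are the
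standard example of circuits that OBDDs cannot handle \cite{wegener}. Bryant
\cite{bryant91} proved that every ordering requires $\Omega(2^{n/8})$ nodes.
Woelfel \cite{woelfel} raised this to $\Omega(2^{n/2})$ using universal
hashing, and gave an upper bound of $O(2^{4n/3})$. Amano and Maruoka
\cite{amano} showed that the ascending ordering $x_0,y_0,x_1,y_1,\ldots$ needs
only $O(2^{6n/5})$ nodes. On the basis of experiments, they suggested that the
exponent $6/5$ is optimal or very nearly so. Sauerhoff \cite{sauerhoff} proved
a matching lower bound for that one ordering. For arbitrary orderings we know
of no improvement on Woelfel's exponent $1/2$. Knuth \cite[Section~7.1.4]{knuth}
gives an account of the two general bounds. We close the gap between them up
to a polynomial factor.

\begin{theorem}\label{main}
There is a constant $C$ such that for all $n\geq2$, every OBDD for $\MUL_n$,
under any variable ordering, has at least $2^{6n/5}/n^C$ nodes.
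\end{theorem}

Our plan resembles the proof by Bryant and Velev \cite{bv} that the
transitivity constraints of a mesh have large OBDDs under all orderings, which
in turn uses the fooling sets of \cite{bryant91}. They cut the ordering in two
and call a face of the mesh {\em split} when it has edges on both sides of the
cut. A purely combinatorial lemma shows that many faces are split. A second
argument shows that many of these force the OBDD to remember one independent
bit each. We apply two analogous steps to the array of partial products
$x_iy_j2^{i+j}$. A digit that has been read is split when it forms a partial
product with an unread digit in one of the leading columns.

Both steps have to be strengthened to reach the exact exponent. There need not
be a cut with $6n/5$ split digits. We therefore also count some of the
remaining {\em hidden} digits, which the OBDD must remember through their effect
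on the product formed so far. The upper bound of Amano and Maruoka divides the
state in this way for the ascending ordering. We show that under any ordering
some cut has $6n/5-O(1)$ digits of the two kinds together.

Unlike faces, partial products cannot be isolated from one another, since
their sums generate carries. To detect a small difference between two partial
inputs, we must complete them so that the product lies very close to a point
where the middle bit changes. Woelfel obtained such completions by varying one
operand and using the hashing properties of multiplication
\cite{dietzfelbinger}. We need to vary digits of both operands at once, in
positions dictated by the ordering. Our main estimate shows that a set of $t$
digits spreads the product evenly down to a scale of about $2^{-t}$, provided
it avoids the $t$ highest positions of one operand. The proof is
self-contained, using only Parseval's identity and elementary probability.

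\section{Split Digit Formulation}

We call $x$ and $y$ the {\em operands} and the $2n$ Boolean variables
{\em digits}. Intervals of positions, such as $[0,n)$, consist of integers. Let
$\Top(t)$ denote the set of positions that are at least $n-t$. Put $N=2^n$ and
\[
\Phi(x,y) \;=\; xy/N \bmod 1 .
\]
We view $\Phi$ as a point on the circle ${\mathbb R}/{\mathbb Z}$, and write
$\|z\|$ for the distance from $z$ to the nearest integer. Then $\MUL_n=1$
exactly when $\Phi\in[1/2,1)$.

A {\em cut} divides an ordering into an initial segment of {\em read} digits
and the remaining {\em unread} digits. Let $I$ and $J$ be the read positions of
$x$ and $y$, and let $B$ and $D$ be the unread positions of $x$ and $y$,
respectively. A {\em prefix} $\alpha$ is an assignment to the read digits, and
a {\em suffix} $\sigma$ is an assignment to the unread ones. We write $x=a+b$
and $y=c+d$, where $a$ and $c$ come from the prefix, while $b$ and $d$ come
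from the suffix. Each prefix defines a {\em subfunction}
$\sigma\mapsto\MUL_n(\alpha,\sigma)$. The {\em width} of the cut is the number
of distinct subfunctions.

\begin{proposition}\label{width}
For a given ordering, the minimum OBDD size is at least the width of any cut
and at most the sum of the widths of all cuts.
\end{proposition}

This is standard. Each prefix leads to a node computing its subfunction, and
one node for each subfunction at each cut suffices. We recall the upper bound,
since it shows where the exponent comes from.

\begin{proposition}[Amano and Maruoka \cite{amano}]\label{upper}
Under the ascending ordering, $\MUL_n$ has an OBDD with $O(2^{6n/5})$ nodes.
\end{proposition}

\begin{proof}
After $m$ digits of each operand have been read, the width is at most
$2^{2m}$. If $m\geq n/2$, then $bd$ is a multiple of $N$. Moreover $ad+cb$ is a
multiple of $2^m$, and its residue modulo $N$ depends on $a$ and $c$ only
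modulo $2^{n-m}$. These two residues and the leading $n-m$ digits of
$ac\bmod N$ determine the subfunction, so the width is at most $2^{3(n-m)}$.
Reading one more digit at most doubles the width. Use the first bound for
$m\leq3n/5$ and the second otherwise, and sum the two geometric series.
\end{proof}

Setting the lowest digit of $x$ and the highest digit of $y$ to 0 turns
$\MUL_n$ into $\MUL_{n-1}$, and fixing variables does not enlarge an OBDD. In
proving Theorem~\ref{main} we may therefore assume that $n=5k$ for an integer
$k$. We also assume throughout that $n$ is sufficiently large.

For an integer {\em depth} $t\geq1$, say that digits $x_i$ and $y_j$ are
{\em $t$-adjacent} when
\[
n-1-t\;\leq\; i+j\;\leq\; n-1 .
\]
Thus the partial product of two nonadjacent digits either does not affect
$\Phi$ or changes it by at most $2^{-t-2}$. A digit is {\em exposed} when it is
adjacent to some unread digit. A read digit is {\em split} if it is exposed,
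and {\em hidden} otherwise. Let $s(t)$ denote the number of split digits at
depth $t$.

A set of digits is {\em $t$-admissible} when, for at least one of the two
operands, it contains no digit of that operand in $\Top(t)$. Two sets are
{\em $t$-separated} when they are disjoint and no digit of one is $t$-adjacent
to a digit of the other. Both properties are preserved when we shrink the sets
or lower $t$. A set of hidden digits is separated from any set of unread
digits. Two disjoint sets of digits of the same operand are always admissible
and separated.

\begin{table}[t]
\begin{center}
{\small
\begin{tabular}{|l|cc|cc|l|}
\hline
Ordering & $I$ & $J$ & $t$ & $s(t)$ & Hidden digits $P$\\
\hline
Both ascending & $[0,3k)$ & $[0,3k)$ & $2k$ & $4k$ & $[2k,3k)$ in both\\
Both descending & $[2k,5k)$ & $[2k,5k)$ & $k$ & $6k$ & none\\
$x$ down, $y$ up & $[2k,5k)$ & $[0,3k)$ & $3k$ & $3k$ & $[2k,5k)$ in $x$\\
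Both from the ends & \multicolumn{2}{c|}{$[0,2k)\cup[3k,5k)$} & $2k$ & $4k$ & $[3k,5k)$ in $x$\\
\hline
\end{tabular}}
\end{center}
\caption{{\bf Cuts for Four Orderings.} Each ordering alternates between the
operands. In every row $s(t)+|P|=6k$.}
\label{examples}
\end{table}

Table~\ref{examples} shows the cut, the depth, and the set $P$ of hidden digits
that we use for four orderings. The last row shows why the cut must depend on
the ordering, and why admissibility matters. There $8k$ digits have been read,
but the top $2k$ digits of the two operands affect only the same $2k$ columns
of the product, so we can count only one of the two groups.

\section{Choosing the Cut}

The following theorem plays the role of the bisection lemma in \cite{bv}. Its
proof involves only sets of positions.

\begin{theorem}\label{cut}
Every ordering has a cut with at least $2k$ unread digits, and a depth
$t\geq k$, for which one of the following holds.
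\begin{description}
\item[A:] There are $t$-admissible sets $Q$ of $t$ unread digits and $P$ of $t$
hidden digits, and $s(t)+|P|\geq6k-8$.
\item[B:] We have $t=k$, and there is a $t$-admissible set $P$ of at most $t$
hidden digits with $s(t)+|P|\geq6k$.
\end{description}
\end{theorem}

We first describe the unexposed digits. Let $u$ and $v$ be the lowest unread
positions of $x$ and $y$, respectively, taking the value $n$ if the operand has
been read completely. A {\em block} of $y$ is a set of $t+1$ consecutive read
positions above $v$. Blocks may overlap. Let $\lambda_y$ be their number, and
define the blocks of $x$ and $\lambda_x$ in the same way using $u$.

\begin{lemma}\label{blocks}
The unexposed digits of $x$ are those in $\Top(v)$, together with $\lambda_y$
others that lie outside $\Top(t)$. If $\lambda_y>0$, then
$|J|\geq v+t+\lambda_y$, and at least $|D|+t$ digits of $x$ are exposed. The
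same holds with the operands exchanged.
\end{lemma}

\begin{proof}
Digit $x_i$ is adjacent to the digits of $y$ in the interval
$[n-1-t-i,\,n-1-i]$. For $i\geq n-v$ this interval lies below $v$. For $i<n-v$
its upper end is at least $v$, so it contains no unread position exactly when
it is a block. Each block arises from one $i$, and this $i$ is less than $n-t$.
If there are blocks, they cover at least $t+\lambda_y$ positions above $v$.
Hence $n-|D|=|J|\geq v+t+\lambda_y$, and the number of exposed digits is
$n-v-\lambda_y\geq|D|+t$.
\end{proof}

For any cut define
\[
\gamma_x=|I\cap\Top(\min(v,2k))|,\qquad
\gamma_y=|J\cap\Top(\min(u,2k))|,\qquad
\gamma=\min(\gamma_x,\gamma_y).
\]
As the cut advances through the ordering, $\gamma$ never decreases. The
quantity $|I|+|J|-\gamma$ therefore grows by at most 1 per step. It starts at 0
and ends at $8k$, so we can fix a cut where it equals $6k$. At this cut
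\begin{equation}\label{stop}
|I|+|J|=6k+\gamma,\qquad |B|+|D|=4k-\gamma,\qquad \gamma\leq\min(u,v,2k).
\end{equation}
In particular at least $2k$ digits are unread.

To make a set admissible we must discard its digits in $\Top(t)$ from one
operand. By Lemma~\ref{blocks}, the numbers to be discarded from the hidden
digits and from the unread digits are, respectively,
\begin{align*}
\mu(t)&=\min\bigl(|I\cap\Top(\min(v,t))|,\;|J\cap\Top(\min(u,t))|\bigr),\\
\nu(t)&=\min\bigl(|B\cap\Top(t)|,\;|D\cap\Top(t)|\bigr).
\end{align*}

\begin{lemma}\label{discard}
If $t\leq2k$ or $s(t)+t\leq6k$, then $\mu(t)\leq\gamma$ and
$\nu(t)\leq4k-\gamma-t$.
\end{lemma}

\begin{proof}
For $t\leq2k$ the first claim is immediate. Each operand has at least $\gamma$
read digits in $\Top(2k)$, so $\nu(t)\leq2k-\gamma\leq4k-\gamma-t$.

Now suppose $t>2k$ and $s=s(t)\leq6k-t$, so that $s<4k<2t$. Let $h$ be the
number of hidden digits. By Equation~\ref{stop}, $h\geq\gamma+t$. Put
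$h_x=|I\cap\Top(v)|$ and $h_y=|J\cap\Top(u)|$.

If both operands had blocks, Lemma~\ref{blocks} would give
$s\geq(|D|+t-|B|)+(|B|+t-|D|)=2t$. By symmetry we may thus assume
$\lambda_y=0$. Then $x$ has exactly $|I|-h_x$ split digits.

We claim that $u+v<n$. Otherwise every exposed digit is read, so
$s=10k-u-v-\lambda_x$, and hence $u+v+\lambda_x>6k$. If $\lambda_x>0$, then
$|I|+|J|\geq u+t+\lambda_x+v>8k$, contrary to Equation~\ref{stop}. If
$\lambda_x=0$, we may assume $u\leq v$. The digits counted by $\gamma_x$ have
positions at least $3k$, so
\[
6k\;\geq\;(|I|-\gamma_x)+|J|\;\geq\;\min(u,3k)+v\;>\;6k ,
\]
again a contradiction. This proves the claim. It follows that the lowest $u$
digits of $x$ are split, and so are all but at most $\lambda_x$ of the lowest
$v$ digits of $y$. Two cases remain.

{\em Case 1: $\lambda_x=0$.} Here $u+v\leq s<4k$ and $h=h_x+h_y$. We may assume
$u\leq v$, so $u<2k$ and $h_y=\gamma_y$. If $\gamma<\gamma_y$, then
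$\gamma=\gamma_x$, and
\[
h\;\leq\;\gamma+\max(0,v-2k)+u\;<\;\gamma+2k ,
\]
which is impossible. Thus $h_y=\gamma$, which gives $\mu(t)\leq\gamma$. It also
gives $h_x\geq t$, and hence $v\geq t$. Therefore
\[
\nu(t)\;\leq\;|B\cap\Top(v)|\;\leq\;v-t\;<\;4k-u-t\;\leq\;4k-\gamma-t .
\]

{\em Case 2: $\lambda_x>0$.} Let $\beta=|B\cap\Top(v)|=v-h_x$. By
Lemma~\ref{blocks} we have $s\geq(|I|-h_x)+(v-\lambda_x)\geq u+t+\beta$, so
\begin{equation}\label{beta}
u+\beta\;<\;4k-t\;<\;2k .
\end{equation}
Since $u<2k$, we have $\mu(t)\leq h_y=\gamma_y$. This proves the first claim
unless $\gamma=\gamma_x<\gamma_y\leq u$. In that event $v<2k$, since otherwise
$\gamma_x\geq2k-\beta>u$. But then $\mu(t)\leq h_x=\gamma_x=\gamma$.

For the second claim, suppose first that no block of $x$ meets $\Top(v)$. Then
all digits in blocks of $x$ are split, and so are the lowest $v$ digits of $y$.
This gives
\[
s\;\geq\;(u+t+\lambda_x)+v\;\geq\;t+(h_y+h_x+\lambda_x)\;\geq\;t+h\;\geq\;2t ,
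\]
a contradiction. So some block of $x$ meets $\Top(v)$. Having $t+1$ positions,
it starts below $n-t$, and hence it contains all of $\Top(t)\setminus\Top(v)$.
Thus $\nu(t)\leq\beta<4k-u-t\leq4k-\gamma-t$ by Equation~\ref{beta}.
\end{proof}

Theorem~\ref{cut} follows by choosing the depth.

\begin{proof}
Whenever Lemma~\ref{discard} applies, Equation~\ref{stop} shows that there is
an admissible set of $t$ unread digits, and an admissible set of at least
$6k-s(t)$ hidden digits. If $s(k)\geq5k$, this gives alternative B.

Otherwise let $t\geq k$ be the largest integer with $s(t)+t\leq6k$. The sets
$Q$ and $P$ of alternative A then exist. Raising the depth from $t$ to $t+1$
removes one block from each maximal run of read positions that contains a
block. Each operand has at most four such runs, since $t+1>n/5$. By
Lemma~\ref{blocks}, $s(t+1)\leq s(t)+8$. As $s(t+1)+t+1>6k$, we get
$s(t)+t\geq6k-8$.
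\end{proof}

\section{Distribution of Products}

This section does not depend on the cut. Fix $g=\lceil12\log_2n\rceil$. For a
set $Q$ of digits and an assignment $\xi$ to all digits, the {\em $Q$-cube}
through $\xi$ consists of the assignments that agree with $\xi$ outside $Q$. We
show that $\Phi$ is well distributed on most $Q$-cubes when $Q$ is admissible.

\subsection{Bounding the Fourier Coefficients}

Write $\chi(z)=\exp(2\pi\sqrt{-1}\,z)$. For an integer $r$, define
\[
F_r(Q)\;=\;\E_\xi\,\bigl|\,\E_{\xi'}\,\chi(r\Phi(\xi'))\,\bigr|^2 ,
\]
where $\xi$ is uniform, and $\xi'$ is uniform in the $Q$-cube through $\xi$. By
Jensen's inequality, removing digits from $Q$ cannot decrease $F_r(Q)$.

\begin{lemma}\label{fourier}
Let $Q$ be $t$-admissible with $|Q|\geq t\geq5g$, and let $\tau=t-2g$. Then
\[
\sum_{0<|r|\leq2^\tau}F_r(Q)\;\leq\;10\,n^5\,2^{-g}.
\]
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the positions of $Q$ in the two operands. By symmetry assume
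$Y\subseteq[0,n-t)$. Note that $t\leq|Q|\leq2n-t$, so $\tau<n$. If $X$ has
fewer than $g$ positions below $n-\tau$, remove them. Now
$|X|+|Y|\geq\tau+g$, and $X\cap[0,n-\tau)$ either is empty or has at least $g$
elements.

Choose $x$ and $y$ uniformly, and obtain $x'$ and $y'$ by resampling the digits
in $X$ and $Y$. Then
\begin{equation}\label{pair}
F_r(Q)\;=\;\E\,\chi\bigl(r(xy-x'y')/N\bigr).
\end{equation}
Write $r=2^\ell m$ with $m$ odd, so that $\ell\leq\tau$. For a set $Z$ of
positions, let $\widehat Z(w)=\E\,\chi(wz/N)$, where $z$ is uniform among the
integers whose nonzero digits all lie in $Z$. Expanding the square, with $z'$
an independent copy of $z$, gives
\begin{equation}\label{hash}
\E_y\,|\widehat Z(ry)|^2\;=\;\Pr\bigl[N\mbox{ divides }r(z-z')\bigr]
\;=\;2^{-|Z\cap[0,n-\ell)|}.
\end{equation}

The event $y=y'$ contributes $2^{-|Y|}\,\E_y|\widehat X(ry)|^2\leq2^{\ell-|X|-|Y|}$
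to Equation~\ref{pair}. The event $x=x'$ satisfies the same bound, and the
intersection of the two events contributes a positive amount. Their union thus
contributes at most $2^{\ell+1-\tau-g}$. There are at most $2^{\tau-\ell+1}$
values of $r$ for each $\ell$, so these terms total at most $4n2^{-g}$.

We classify the remaining outcomes by the {\em lowest} position $p$ at which
$x$ and $x'$ differ, and the {\em highest} position $q$ at which $y$ and $y'$
differ. Let $K$ be the contribution of one class $(p,q)$ to
Equation~\ref{pair}.

The digits of $y$ and $y'$ above $q$ form a common uniform number
$w\in[0,2^{n-q-1})$. It enters $xy-x'y'$ through the term $2^{q+1}w(x-x')$,
and $x-x'$ is an odd multiple of $2^p$. Averaging over $w$ shows that $K=0$
unless
\begin{equation}\label{survive}
\ell+p+q+1-n\;\geq\;0 .
\end{equation}

When Equation~\ref{survive} holds, we average over $x$ and $x'$ first. Their
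digits below $p$ form a common uniform number in $[0,2^p)$, and their digits in
$Z=X\cap(p,n)$ are independent. Let $\delta=y-y'$. Since
$0<|r\delta|\leq N/2$, the geometric sum over the common low part has average
at most $N/(2^{p+1}|r\delta|)$ in absolute value. The probability of the value
$p$ is $2^{-|X\cap[0,p]|}$. Writing ${\bf 1}_q$ for the indicator of the value
$q$, we get
\begin{align*}
|K|&\;\leq\;2^{-|X\cap[0,p]|}\;
\E_{y,y'}\Bigl[{\bf 1}_q\,\frac{N}{2^{p+1}|r\delta|}\,
|\widehat Z(ry)|\,|\widehat Z(ry')|\Bigr]\\
&\;\leq\;2^{-|X\cap[0,p]|}\;
\E_{y,y'}\Bigl[{\bf 1}_q\,\frac{N}{2^{p+1}|r\delta|}\,|\widehat Z(ry)|^2\Bigr].
\end{align*}
The second step uses the inequality of the means and the symmetry between $y$
and $y'$.

Now fix $y$. The value $q$ has probability $2^{-|Y\cap[q,n)|}$. Given this
value and an integer $0\leq i\leq q$, we can have $|\delta|\leq2^i$ only if
$y'$ differs from $y$ at every position in $[i,q)$. This has conditional
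probability at most $2^{i-q}$. The conditional mean of $1/|\delta|$ is
therefore at most
$2^{-q}+\sum_{i=0}^q2^{1-i}2^{i-q}\leq3n2^{-q}$. Averaging over $y$ with
Equation~\ref{hash}, we obtain $|K|\leq3n2^{-A}/|m|$, where
\[
A\;=\;|X\cap[0,n-\ell)|\;+\;|Y\cap[q,n)|\;+\;(\ell+p+q+1-n).
\]

All three terms of $A$ are nonnegative. If $X$ has $g$ positions below
$n-\tau$, the first term is at least $g$. Otherwise $p\geq n-\tau$, and
\[
A\;\geq\;(|X|-\ell)+(|Y|-q)+(\ell+q-\tau)\;\geq\;g .
\]
There are at most $n^3$ triples $(\ell,p,q)$, and the sum of $1/|m|$ is at most
$2n$. These classes thus total at most $6n^52^{-g}$.
\end{proof}

\subsection{Covering the Circle}

Given $t$, put $\eta=2^{3g-t}$. By {\em noise} we mean the sum of $n$
independent variables, each uniform in the real interval $[-\eta/n,\eta/n]$.
Noise has absolute value at most $\eta$. Let $H_{Q,\xi}$ be the probability
density, on the circle, of $\Phi(\xi')$ plus noise, where $\xi'$ is uniform in
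the $Q$-cube through $\xi$.

\begin{lemma}\label{smooth}
If $Q$ is $t$-admissible and $|Q|\geq t\geq5g$, then
$\E_\xi\int(H_{Q,\xi}-1)^2\leq n^{-6}$.
\end{lemma}

\begin{proof}
By Parseval's identity, the expectation equals $\sum_{r\neq0}c_r^2F_r(Q)$,
where
\[
c_r=\left(\frac{\sin(2\pi r\eta/n)}{2\pi r\eta/n}\right)^{n}
\]
is the Fourier coefficient of the noise. Let $\tau=t-2g$. By
Lemma~\ref{fourier}, the terms with $|r|\leq2^\tau$ total at most $10n^{-7}$.
For larger $|r|$, the inequality $2^\tau\eta\geq n$ gives
$c_r^2\leq(2\pi)^{-2n}(2^\tau/r)^2$. Since $F_r(Q)\leq1$, these terms total at
most $2^{\tau+1}(2\pi)^{-2n}\leq2^{-n}$.
\end{proof}

Lemma~\ref{smooth} says that a typical cube comes close to most points of the
circle. We will need it to come close to a prescribed point. A second set of
digits, separated from the first, supplies the required random shift.

\begin{lemma}\label{cover}
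Let $Q$ and $R$ be $t$-admissible and $t$-separated, each with at least
$t\geq5g$ digits. Fix an arc of length $2^{4g-t}$. For uniform $\xi$, the
probability that $\Phi$ maps no point of the $Q$-cube through $\xi$ into the
arc is at most $2n^{-6}$.
\end{lemma}

\begin{proof}
Choose $\xi_0$ uniformly. Let $\kappa_0$ and $\rho_0$ be its values on $Q$ and
$R$, and let $\Phi(\kappa,\rho)$ denote the value of $\Phi$ when these are
replaced by $\kappa$ and $\rho$. The combination
\[
\Phi(\kappa,\rho)-\Phi(\kappa,\rho_0)-\Phi(\kappa_0,\rho)+\Phi(\xi_0)
\]
involves only partial products with one digit in $Q$ and one in $R$. By
separation, it is within $n^22^{-t}\leq\eta$ of an integer.

Obtain $\xi$ from $\xi_0$ by choosing $\rho$ uniformly. Then $\xi$ is uniform.
Let $z_0$ be the midpoint of the arc plus $\Phi(\xi_0)$. Suppose the $Q$-cube
through $\xi$ misses the arc, which has length $2^g\eta>8\eta$. Then no value
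$\Phi(\kappa,\rho_0)$ is within $3\eta$ of $z_0-\Phi(\kappa_0,\rho)$. So even
after adding noise to $\Phi(\kappa_0,\rho)$, we obtain a point of
\[
U\;=\;\{z : H_{Q,\xi_0}(z_0-z)=0\}.
\]
Write $\epsilon_Q=\int(H_{Q,\xi_0}-1)^2$, and define $\epsilon_R$ in the same
way. The measure of $U$ is at most $\epsilon_Q$. By the Cauchy--Schwarz
inequality, the probability of missing the arc, given $\xi_0$, is at most
\[
\int_UH_{R,\xi_0}\;\leq\;\epsilon_Q+\sqrt{\epsilon_Q\epsilon_R}
\;\leq\;(3\epsilon_Q+\epsilon_R)/2 .
\]
Take expectations and apply Lemma~\ref{smooth}.
\end{proof}

The same estimate shows that the value of $\Phi$ nearly determines the digits
in an admissible set.

\begin{lemma}\label{collide}
Let $P$ be $t$-admissible with $|P|\leq t$, and let $\epsilon>0$. For uniform
$\xi$, the expected number of points $\xi'$ in the $P$-cube through $\xi$ with
$\|\Phi(\xi')-\Phi(\xi)\|\leq\epsilon$ is at most $2^{5g}+4\epsilon2^t$.
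\end{lemma}

\begin{proof}
This is trivial if $|P|<5g$. Otherwise apply Lemma~\ref{smooth} with $|P|$ in
place of $t$, so that $\eta=2^{3g-|P|}$. Take two independent points of a
random $P$-cube with density $H$, and add independent noise to their values.
If the values were within $\epsilon$, the results are within $\epsilon+2\eta$.
Since $H(z)H(z')\leq(H(z)^2+H(z')^2)/2$, this has probability at most
$2(\epsilon+2\eta)\,\E\int H^2\leq4(\epsilon+2\eta)$. Multiply by $2^{|P|}$.
\end{proof}

\section{Lower Bound on the OBDD Representation of $\MUL_n$}

Fix the cut, the depth $t$, and the set $P$ given by Theorem~\ref{cut}. We show
that, up to $O(\log n)$ exceptions, each split digit and each digit of $P$
doubles the width.

\begin{theorem}\label{count}
The width of this cut is at least $2^{s(t)+|P|}/n^{O(1)}$.
\end{theorem}

The proof compares two prefixes with the same subfunction, first coarsely and
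then with increasing precision.

\subsection{Comparing Two Prefixes}

Let $\alpha=(a,c)$ and $\alpha'=(a',c')$ be prefixes. For a suffix
$\sigma=(b,d)$, define
\[
\Delta(\sigma)\;=\;\Phi(\alpha',\sigma)-\Phi(\alpha,\sigma)
\;=\;\frac{a'c'-ac+(a'-a)d+(c'-c)b}{N}\pmod1 .
\]
The term $bd$ has cancelled. Flipping an unread digit $e$ therefore changes
$\Delta$ by $\pm\omega_e$, where
\[
\omega_{y_j}=(a'-a)2^j/N,\qquad \omega_{x_i}=(c'-c)2^i/N .
\]
Let $M$ be the largest value of $\|\omega_e\|$ over the unread digits $e$.

Fix a reference suffix $\sigma_0$, to be chosen later. Let $Q$ be a set of
unread digits. Call $\alpha$ {\em $(Q,\theta)$-good} if the following holds for
$\sigma=\sigma_0$ and for each $\sigma$ differing from $\sigma_0$ in one digit.
On the $Q$-cube through $(\alpha,\sigma)$, the function $\Phi$ takes a value in
each of the three arcs
\[
[\,1/2-2^{-\theta},\,1/2),\qquad[\,1/2,\,1/2+2^{-\theta}),\qquad
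[\,1/4,\,1/4+2^{-\theta}).
\]

\begin{lemma}\label{compare}
Suppose $\alpha$ is $(Q,\theta)$-good and $\alpha'$ has the same subfunction.
If $\rho=2^{-\theta}+\sum_{e\in Q}\|\omega_e\|$ is less than $1/8$, then
$\|\Delta(\sigma_0)\|\leq\rho$ and $M\leq2\rho$.
\end{lemma}

\begin{proof}
Let $\sigma$ be $\sigma_0$ or one of its neighbors, and take the three points
given by goodness. Replace $\alpha$ by $\alpha'$ in each. At the first two
points, $\Phi$ now lies within $\rho$ of $1/2+\Delta(\sigma)$. The middle bit
differs at these two points, so $1/2+\Delta(\sigma)$ is within $\rho$ of
$1/2$ or of 0. If it were within $\rho$ of 0, then at the third point $\Phi$
would now be within $2\rho$ of $3/4$, and the middle bit would have changed
from 0 to 1. Hence $\|\Delta(\sigma)\|\leq\rho$. Each $\omega_e$ is, up to
sign, the difference of two such values of $\Delta$.
\end{proof}

Lemma~\ref{compare} needs the coefficients on $Q$ to be small already. We
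arrange this by removing a few digits from $Q$. For an integer $L>g$, call an
unread digit at position $i$ an {\em $L$-leader} if its operand has no unread
digit in $[i+g,i+L)$. Among $L$ consecutive positions, only the $g$ highest
unread digits can be leaders. Each operand thus has at most
$g\lceil n/L\rceil$ of them.

\begin{lemma}\label{refine}
Suppose $\alpha$ is $(Q,\theta)$-good with $\theta\geq4$, and $\alpha'$ has the
same subfunction. If $Q$ contains no $L$-leader and $M\leq2^{-L}$, then
$M\leq2^{2-\theta}$ and $\|\Delta(\sigma_0)\|\leq2^{1-\theta}$.
\end{lemma}

\begin{proof}
For each $e\in Q$, the same operand has an unread digit $e'$ that is $i$
positions higher, for some $g\leq i<L$. Then $\omega_{e'}=2^i\omega_e$. Since
$2^i\|\omega_e\|\leq1/2$, we have $\|\omega_{e'}\|=2^i\|\omega_e\|$, and so
$\|\omega_e\|\leq2^{-g}M$. The sum over $Q$ is at most $2n2^{-g}M\leq M/4$.
Lemma~\ref{compare} gives $M\leq2^{1-\theta}+M/2$, so $M\leq2^{2-\theta}$.
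The value $\rho$ in that lemma is then at most $2^{1-\theta}$.
\end{proof}

\subsection{Counting the Subfunctions}

We are ready for the proof of Theorem~\ref{count}.

\begin{proof}
At least $2k$ digits are unread, so by symmetry we may assume that $x$ has $k$
unread digits. Under alternative A of Theorem~\ref{cut}, let $Q$ be the set
given there. Under alternative B, let $Q$ consist of $k$ unread digits of $x$.
We choose three sets of unread digits.
\begin{enumerate}
\item $Q_1$ consists of $t_1=16g$ unread digits of $x$ lying within $100g$
consecutive positions. Such a set exists by averaging.
\item $Q_2$ consists of $t_2=\lfloor k/2\rfloor$ unread digits of $x$ that are
not $11g$-leaders. Such a set exists because $x$ has at most $n/11+g\leq k/2$
of these leaders.
\item $Q_3$ is $Q$ with all $\lceil n/11\rceil$-leaders removed. It has at
least $t_3=t-22g$ digits.
\end{enumerate}
Each $Q_i$ has a partner $R_i$ satisfying the hypothesis of Lemma~\ref{cover}
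at depth $t_i$. For $Q_3$ under alternative A, take $R_3=P$. In all other
cases, take $t_i$ other digits of $x$. Put $\theta_i=t_i-4g$, so that
\[
\theta_1=12g,\qquad\theta_2\geq\lceil n/11\rceil+2,\qquad\theta_3=t-26g .
\]

Call a prefix $\alpha$ {\em typical} if it meets two conditions. First, it is
$(Q_i,\theta_i)$-good for $i=1,2,3$. Second, the $P$-cube through
$(\alpha,\sigma_0)$ has at most $2^{27g+2}$ points where $\Phi$ is within
$2^{2-\theta_3}$ of $\Phi(\alpha,\sigma_0)$.

Choose $\alpha$ and $\sigma_0$ uniformly. By Lemma~\ref{cover}, the first
condition fails with probability at most $9(2n+1)\cdot2n^{-6}$. By
Lemma~\ref{collide} and Markov's inequality, the second fails with probability
at most $1/4$. We can therefore fix $\sigma_0$ so that at least half of all
prefixes are typical.

Divide the typical prefixes into groups. Two prefixes belong to the same group
when they have
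\begin{itemize}
\item the same subfunction,
\item the same values on the hidden digits outside $P$, and
\item the same values on the read digits of $y$ that are $13g$-adjacent to a
digit of $Q_1$.
\end{itemize}
There are at most $113g$ digits of the last kind. If $W$ is the width of the
cut, the number of groups is thus at most
\begin{equation}\label{groups}
W\cdot2^{|I|+|J|-s(t)-|P|}\cdot2^{113g}.
\end{equation}
We show that each group has $2^{O(g)}$ members.

Fix a member $\alpha$, and let $\alpha'$ be any member of the same group. The
last condition on the group gives $\|\omega_e\|\leq2^{-13g}$ for $e\in Q_1$.
Lemma~\ref{compare}, applied to $Q_1$, then yields
$M\leq4\cdot2^{-12g}\leq2^{-11g}$. Lemma~\ref{refine}, applied to $Q_2$,
improves this to $M\leq2^{2-\theta_2}\leq2^{-\lceil n/11\rceil}$. Applying
Lemma~\ref{refine} to $Q_3$, we obtain
\begin{equation}\label{close}
M\leq2^{2-\theta_3},\qquad\|\Delta(\sigma_0)\|\leq2^{1-\theta_3}.
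\end{equation}

The first of these bounds restricts the split digits of $\alpha'$. For an
unread digit $y_j$, it confines $a'2^j/N\bmod1$ to a fixed arc of length
$2^{3+26g-t}$. The first $t+1$ binary digits of this number therefore take at
most $2^{26g+5}$ values. They include all read digits of $x$ that are
$t$-adjacent to $y_j$. Divide $[0,n)$ into five intervals of length $k$, and
select the lowest and the highest unread digit of $y$ in each. Since $k\leq t$,
every split digit of $x$ is adjacent to one of these at most ten digits. The
same argument applies with the operands exchanged. Hence the split digits of
$\alpha'$ take at most $2^{20(26g+5)}$ values.

Members of the group that also agree on the split digits differ only on $P$.
By the second bound in Equation~\ref{close}, their values
$\Phi(\cdot,\sigma_0)$ are within $2^{2-\theta_3}$ of one another. As they are
typical, there are at most $2^{27g+2}$ of them.

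Each group thus has $2^{O(g)}$ members, and the groups together contain at
least $2^{|I|+|J|-1}$ prefixes. Comparing with Equation~\ref{groups} gives
$W\geq2^{s(t)+|P|-O(g)}$, and $g=O(\log n)$.
\end{proof}

By Theorems~\ref{cut} and~\ref{count}, every ordering has a cut of width at
least $2^{6k-8}/n^{O(1)}$. Proposition~\ref{width} then gives
Theorem~\ref{main} for large $n$, and increasing $C$ covers the remaining
values.

\section{Conclusion}

By counting the digits that a cut splits, together with the hidden digits that
can be recovered from the product formed so far, we have shown that the
smallest OBDD for the middle bit of multiplication has
$2^{6n/5-O(\log n)}$ nodes. No variable ordering improves on the ascending one
by more than a polynomial factor. We have made no attempt to reduce the degree
of this polynomial, which is large. Whether the minimum size is
$\Theta(2^{6n/5})$ remains open.

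\end{document}
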